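# A short decoding proof of two-sided lossless expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen (2024) gave three strongly explicit constructions of unique-neighbor expanders with improved expansion for polynomial-sized sets. We obtain all three theorems from one construction, which is lossless on both sides for sets of linear size. The graph is a variant of that of Hsieh, Lubotzky, Mohanty, Reiner and Zhang. The analysis is new: we show that almost every edge leaving a small set can be decoded from its endpoint. This takes one greedy ordering, one triangle count and one union bound.

## 1. Results

For a set $S$ on one side of a bipartite graph, let $N(S)$ be its neighborhood and $\mathrm{UN}(S)$ the set of vertices with exactly one neighbor in $S$. A $(d_1,d_2)$-biregular graph on $L\cup R$ is a *left-$(m,\delta)$ expander* if $|\mathrm{UN}(S)|\ge\delta d_1|S|$ for all $S\subseteq L$ with $|S|\le m$. Right and two-sided expanders are defined likewise.

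Throughout, $n=|L|+|R|$. A family is *strongly explicit* if, given its size $n$, a vertex and an index $i$, one can compute the $i$-th neighbor of the vertex in time $\mathrm{polylog}(n)$.

### Previous work

Hsieh, McKenzie, Mohanty and Paredes [HMMP] constructed two-sided $(\Omega(n),\delta)$ expanders for a small $\delta>0$. Chen [C, Theorems 1.2, 1.3 and 1.5] then constructed the following strongly explicit families, for every $\varepsilon>0$ and infinitely many bidegrees.

* **(A)** Two-sided $(\Omega(n^{1/3-\varepsilon}),1-\varepsilon)$ expanders with any prescribed aspect ratio $d_1/d_2$.
* **(B)** Left-$(\Omega(n),1-\varepsilon)$ expanders that are also right-$(n^{1/3-\varepsilon},\delta)$ and right-$(e^{\Omega(\sqrt{\log n})},1-\varepsilon)$ expanders. Here $\delta$ and the aspect ratio depend on $\varepsilon$.
* **(C)** Two-sided $(\Omega(n),\delta)$ expanders that are also two-sided $(n^{\Omega(1)},\frac12-\varepsilon)$ expanders, with any prescribed aspect ratio. Here $\delta$ depends only on that ratio.

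Hsieh, Lin, Mohanty, O'Donnell and Zhang [HLMOZ] reached two-sided $(\Omega(n),\frac35-\varepsilon)$ expansion. Hsieh, Lubotzky, Mohanty, Reiner and Zhang [HLMRZ] reached two-sided $(\Omega(n),1-\varepsilon)$ expansion. Their theorem is stated for polynomial-time constructions, with bidegrees divisible by a constant $k(\varepsilon)$. Holzman, Ilan, Reiner and Ta-Shma [HIRT] build on it to get strongly explicit full-rank examples with integer aspect ratio.

### The theorem

**Theorem.** For all $\varepsilon\in(0,1)$ and $C\ge1$ there is $d_0$ with the following property. For all integers $d_1,d_2\ge d_0$ with $1/C\le d_1/d_2\le C$, there are $\eta>0$ and a strongly explicit infinite family of simple $(d_1,d_2)$-biregular graphs that are two-sided $(\eta n,1-\varepsilon)$ expanders.

This implies (A), (B) and (C), with $\delta=\frac12$ and any rational aspect ratio. Indeed, we may assume $\varepsilon\le\frac12$, and each sublinear size bound is below $\eta n$ for all but finitely many graphs in the family.

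### What is new

The expansion guarantee is that of [HLMRZ]. Our contribution is the proof.

Chen's proofs use the Lazebnik–Ustimenko–Woldar, Lubotzky–Phillips–Sarnak (LPS) and O'Donnell–Wu graphs. They also use a Bethe–Hessian bound on subgraph density, a reduction from girth to expansion, and a coupling of random biregular graphs with Erdős–Rényi graphs. Of these, we use only the LPS graphs.

The proof in [HLMRZ] splits the middle vertices of a product graph into heavy and light ones and bounds the edges lost to heavy ones. It then controls the edges and multiplicities of a collision multigraph. For this it needs a constant-size gadget that is both a lossless expander and suitably spread.

Our proof has no heavy/light split and no collision graph, and it needs no expansion theorem for the gadget. A single ordering assigns a short list to each middle vertex, and these lists suffice to decode almost every edge. There are so few possible lists that one union bound produces the gadget. Imbalance is handled separately, by Lemma 1.

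Several ingredients are borrowed. The product is the tripartite line product of [HMMP], written with rotation maps in the style of [RVW]. The quaternion cubes, the Hadamard code, and the use of four codewords summing to zero to reach the exponent $5/8$ come from [HLMRZ]. Out-degree bounds for small subgraphs are used to control collisions in [HLMOZ].

### External inputs

We use quadratic reciprocity, the prime number theorem in arithmetic progressions, and the following three facts.

**Jacobi's theorem.** An odd positive integer $m$ has $8\sum_{e\mid m}e$ representations as a sum of four squares.

Call an integer quaternion $x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k$ *normalized* if $x_0$ is odd and $x_1,x_2,x_3$ are even. For a prime $q\equiv1\pmod 4$, fix $\iota\in\mathbb F_q$ with $\iota^2=-1$. The ring homomorphism
$$\varphi(x)=\begin{pmatrix}x_0+\iota x_1&x_2+\iota x_3\\-x_2+\iota x_3&x_0-\iota x_1\end{pmatrix}$$
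sends norms to determinants. We view $\mathrm{PSL}_2(\mathbb F_q)$ as the classes of square determinant in $\mathrm{PGL}_2(\mathbb F_q)$.

**The LPS theorem [LPS].** Let $p,q\equiv1\pmod4$ be primes, with $q$ sufficiently large in terms of $p$, and suppose $p$ is a square mod $q$. Take the $p+1$ normalized quaternions of norm $p$, up to sign. Their images define a Cayley graph on $\mathrm{PSL}_2(\mathbb F_q)$ whose adjacency operator has norm at most $2\sqrt p$ on functions of mean zero.

**Schoof's algorithm [S].** For a fixed integer $x$, a square root of $x$ modulo a prime $q$, if one exists, can be found deterministically in time $\mathrm{polylog}(q)$. We need this only to write down the LPS generators.

## 2. Reduction to permutations

Let $\pi_i$, for $i\in\mathbb Z_\Delta$, be permutations of a finite set $V$. Call them *$(m,\ell)$-decodable* if the following holds for every $S\subseteq V$ with $|S|\le m$. One can discard at most $\ell$ pairs $(v,i)$ for each $v\in S$ so that $(v,i)\mapsto\pi_i(v)$ is injective on the remaining pairs of $S\times\mathbb Z_\Delta$.

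**Lemma 1.** Suppose $(\pi_i)$ and $(\pi_i^{-1})$ are both $(m,\ell)$-decodable. Let $d_1,d_2\le\Delta$ satisfy $2\ell\le\varepsilon\min(d_1,d_2)$. Put $L=V\times[d_2]$ and $R=V\times[d_1]$, and join
$$(v,s)\in L\quad\text{to}\quad(\pi_{s+t}(v),t)\in R\qquad\text{for each }t\in[d_1].$$
This graph is a simple $(d_1,d_2)$-biregular two-sided $(m,1-\varepsilon)$ expander.

*Proof.* The neighbors of $(w,t)\in R$ are the vertices $(\pi_{s+t}^{-1}(w),s)$ for $s\in[d_2]$. So the graph is simple and biregular, and by symmetry it suffices to treat $S\subseteq L$ with $|S|\le m$.

Apply decodability to the projection of $S$ to $V$. Keep the displayed edge at $(v,s)\in S$ when the pair $(v,s+t)$ is kept. Each vertex of $S$ keeps at least $d_1-\ell$ edges. The right endpoint of a kept edge determines $t$, $v$ and $s+t \bmod\Delta$, and hence determines the edge. Thus $|N(S)|\ge(d_1-\ell)|S|$. Counting edges gives
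$$|\mathrm{UN}(S)|\ge2|N(S)|-d_1|S|\ge(1-\varepsilon)d_1|S|.\qquad\square$$

**Parameters.** Put $\gamma=\varepsilon/(8C)$ and fix $k=2^r$ with $2/\sqrt k\le\gamma$. Put
$$d=\lceil\max(d_1,d_2)/k\rceil,\qquad\Delta=kd.$$
For large $d_0$ we have $\max(d_1,d_2)\le\Delta\le2C\min(d_1,d_2)$. So it suffices to construct $\Delta$ permutations that, like their inverses, are $(\Omega(|V|),2\gamma\Delta)$-decodable.

In Sections 3 and 4, asymptotic notation refers to $d\to\infty$ with $\gamma$ and $k$ fixed.

## 3. Cubes

Put $P=d^{10/(3k)}$. For large $d$ we can choose distinct primes $p_1,\dots,p_k\equiv1\pmod4$ in $[P,2P]$. For $I,J\subseteq[k]$, write $n_I=\prod_{i\in I}p_i$, write $I^c$ for the complement, and write $I+J$ for the symmetric difference.

We work in the group of nonzero rational quaternions modulo rational scalars. Let $A_I$ be the set of classes of normalized quaternions of norm $n_I$. Conjugation shows that $A_I^{-1}=A_I$. The sets $A_I$ are pairwise disjoint, since scaling multiplies the norm by a square.

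As $n_I\equiv1\pmod4$, an integer quaternion of norm $n_I$ has exactly one odd coordinate. Two such quaternions have the same class only if they agree up to sign. Jacobi's theorem therefore gives $|A_I|=\prod_{i\in I}(p_i+1)$. With $A=A_{[k]}$ and $D=|A|$, we have
$$|A_I|=\Theta(D^{|I|/k}),\qquad d=\Theta(D^{3/10}).$$

The next lemma is classical quaternion arithmetic, going back to Dickson [D]. We include the proof.

**Lemma 2.**

(a) For disjoint $I,J$, multiplication $A_I\times A_J\to A_{I\cup J}$ is a bijection.

Consequently, for $I\subseteq J$, each $a\in A_J$ has a unique *left factor* $a_I\in A_I$ with $a_I^{-1}a\in A_{J\setminus I}$. By uniqueness, $(a_I)_{I'}=a_{I'}$ for $I'\subseteq I$.

(b) If $E_1,\dots,E_t$ partition $[k]$, then $a\in A$ is determined by $a_{E_1},\dots,a_{E_t}$.

(c) For $a\in A$ and all $I,J\subseteq[k]$, we have $a_I^{-1}a_J\in A_{I+J}$.

*Proof.* Let $\alpha,\alpha'$ be normalized quaternions of norm $m$. We first observe that if $m$ divides $\overline{\alpha'}\alpha$, then $\alpha=\pm\alpha'$. Indeed, $\alpha'^{-1}\alpha=\overline{\alpha'}\alpha/m$ is then an integer quaternion of norm $1$ with odd real part.

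(a) Suppose $\alpha\beta=\pm\alpha'\beta'$, where $\alpha,\alpha'$ have norm $n_I$ and $\beta,\beta'$ have norm $n_J$. Then $n_J\overline{\alpha'}\alpha=\pm n_I\beta'\overline\beta$. So $n_I$ divides $\overline{\alpha'}\alpha$, and $\alpha=\pm\alpha'$. The map is thus injective, and its domain and codomain have the same size.

(b) If $\alpha=\kappa\beta$ and $\alpha'=\kappa\beta'$ with $\kappa$ of norm $n_E$, then $\overline{\alpha'}\alpha=n_E\overline{\beta'}\beta$. If this holds for every part $E$, then $n_{[k]}$ divides $\overline{\alpha'}\alpha$, so $\alpha=\pm\alpha'$.

(c) Cancelling the common left factor $a_{I\cap J}$ gives $a_I^{-1}a_J\in A_{I\setminus J}^{-1}A_{J\setminus I}=A_{I+J}$. $\square$

Let $q$ be any sufficiently large prime with $q\equiv1\pmod{4p_1\cdots p_k}$, and let $\Gamma=\mathrm{PSL}_2(\mathbb F_q)$. There are infinitely many such $q$, and they index our family. Each $p_i$ is a square mod $q$ by reciprocity. So $\varphi$ induces a homomorphism to $\Gamma$ from the group generated by the sets $A_I$. We abbreviate $g\varphi(a)$ to $ga$.

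Put $V=\Gamma\times A$. Think of $v=(g,a)\in V$ as a cube with *corners*
$$v[I]=ga_I\qquad(I\subseteq[k]).$$
The following map moves the origin of the cube to corner $I$:
$$\rho_I(g,a)=(ga_I,\ a_I^{-1}a_{I^c}).$$

**Lemma 3.** The map $\rho_I$ is an involution of $V$, and $(\rho_Iv)[J]=v[I+J]$.

*Proof.* Let $b=a_I^{-1}a_{I^c}$. By Lemma 2(c),
$$b=(a_I^{-1}a_{I+J})(a_{I+J}^{-1}a_{I^c})\in A_JA_{J^c}.$$
So $b\in A$ and $b_J=a_I^{-1}a_{I+J}$, which is the formula for corners. In particular $b_I=a_I^{-1}$ and $b_{I^c}=a_I^{-1}a$. Hence $\rho_I(ga_I,b)=(g,a)$. $\square$

We use only $k$ of the corners. Identify $[k]$ with $\mathbb F_2^r$, and let $\mathcal H$ be the Hadamard code: the $k$ sets $\{\xi:\langle x,\xi\rangle=1\}$ for $x\in\mathbb F_2^r$. It is a group under $+$. Put $\mathcal H^*=\mathcal H\setminus\{\emptyset\}$. Each member of $\mathcal H^*$ has size $k/2$, and any two distinct members cut $[k]$ into four cells of size $k/4$.

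## 4. Lists

Put
$$A^*=\bigcup_{J\in\mathcal H^*}A_J,\qquad \mu=\sum_{J\in\mathcal H^*}\left(1+2^{k/2}\sqrt{n_J}\right)=O(D^{1/4}).$$
A *list* is a set $B\subseteq A^*$ with $|B|\le\mu$. For large $d$ there are at most $(|A^*|+1)^\mu\le D^\mu$ lists. These definitions do not depend on $q$.

**Lemma 4 (ordering).** Every $U\subseteq\Gamma$ with $|U|\le|\Gamma|/D$ has a linear order $\preceq$ such that, for each $g\in U$, the set
$$B_g=\{b\in A^*: gb\in U\text{ and }gb\preceq g\}$$
is a list.

*Proof.* For $J\in\mathcal H^*$, define $T_Jf(g)=\sum_{b\in A_J}f(gb)$. By Lemma 2(a), $T_J$ is the product of the LPS adjacency operators for the primes $p_i$ with $i\in J$. So its norm on functions of mean zero is at most $2^{k/2}\sqrt{n_J}$.

Let $W\subseteq U$ be nonempty. Splitting $1_W$ into its constant and mean-zero parts gives
$$\langle1_W,T_J1_W\rangle\le\frac{|A_J||W|^2}{|\Gamma|}+2^{k/2}\sqrt{n_J}\,|W|\le\left(1+2^{k/2}\sqrt{n_J}\right)|W|.$$
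Summing over $J$, we find $g\in W$ with at most $\mu$ elements $b\in A^*$ satisfying $gb\in W$. Starting from $W=U$, place such a $g$ last, remove it, and repeat. $\square$

For a list $B$, define
$$F(B)=\{a\in A: a_J\in B\text{ for some }J\in\mathcal H^*\},$$
$$Q(B)=\{a\in A: a_J,\,a_{J'},\,a_{J+J'}\in B\text{ for some distinct }J,J'\in\mathcal H^*\}.$$

**Lemma 5 (counting).** Uniformly over lists $B$, we have $|F(B)|=O(D^{3/4})$ and $|Q(B)|=O(D^{5/8})$.

*Proof.* Each element of $B$ is a left factor of $O(D^{1/2})$ elements of $A$. This gives the first bound.

For the second, fix one of the at most $k^2$ pairs $J,J'$. Put
$$E_1=J\cap J',\quad E_2=J\setminus J',\quad E_3=J'\setminus J,\quad E_4=(J\cup J')^c.$$
The pairwise unions of $E_1,E_2,E_3$ are $J$, $J'$ and $J+J'$. Form a tripartite graph on $A_{E_1}\cup A_{E_2}\cup A_{E_3}$ as follows: for $1\le s<t\le3$ and each $b\in B\cap A_{E_s\cup E_t}$, join $b_{E_s}$ to $b_{E_t}$.

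This graph has at most $\mu$ edges. A vertex of degree $x$ lies in at most $\min(x^2,\mu)\le x\sqrt\mu$ triangles, so there are at most $\mu^{3/2}$ triangles.

If $a_J,a_{J'},a_{J+J'}\in B$, then $a_{E_1},a_{E_2},a_{E_3}$ form a triangle. By Lemma 2(b), this triangle and $a_{E_4}$ determine $a$. So there are at most $\mu^{3/2}|A_{E_4}|=O(D^{3/8+1/4})$ such $a$. $\square$

Let $\sigma_1,\dots,\sigma_d$ be permutations of $A$. Call $(a,j)\in A\times[d]$ *$B$-fresh* if
$$\sigma_j(a)\notin F(B)\cup\bigcup_{i<j}\sigma_i(Q(B)).\tag{1}$$
Call the sequence $(\sigma_j)$ *good* if, for every list $B$ and every $a\in A$, the pair $(a,j)$ is $B$-fresh for all but at most $\gamma d$ values of $j$.

**Lemma 6 (gadget).** For large $d$, there are permutations such that $(\sigma_j)$ and $(\sigma_j^{-1})$ are both good.

*Proof.* Choose the $\sigma_j$ independently and uniformly, and fix $B$ and $a$. Given $\sigma_1,\dots,\sigma_{j-1}$, the set in (1) is fixed and $\sigma_j(a)$ is uniform in $A$. By Lemma 5, (1) fails with conditional probability at most
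$$\theta=O(D^{-1/4}+dD^{-3/8})=o(1).$$
So the probability of more than $\gamma d$ failures is at most $2^d\theta^{\gamma d}$, which is at most $2^{-d}$ for large $d$.

The inverses have the same distribution. A union bound over $B$, $a$ and the two directions bounds the total failure probability by $2D^{\mu+1}2^{-d}$. This is less than $1$, because $\mu\log D=o(d)$. $\square$

## 5. Proof of the theorem

Fix permutations as in Lemma 6, and let them act on $V$ by $\sigma_j(g,a)=(g,\sigma_j(a))$. Our $\Delta=kd$ permutations of $V$ are
$$\boxed{\ \pi_{I,j}=\rho_I\,\sigma_j\,\rho_I\qquad(I\in\mathcal H,\ j\in[d]).\ }$$
We show that they are $(m,2\gamma\Delta)$-decodable for $m=|\Gamma|/(kD)$. Since $\pi_{I,j}^{-1}=\rho_I\sigma_j^{-1}\rho_I$, the same proof applies to their inverses.

Let $S\subseteq V$ with $|S|\le m$. Order the set of corners
$$U=\{v[I]:v\in S,\ I\in\mathcal H\}$$
by Lemma 4. Given $(v,I,j)\in S\times\mathcal H\times[d]$, write $\rho_Iv=(g,a)$, so that $g=v[I]\in U$. *Keep* $(v,I,j)$ if

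1. $a\in Q(B_g)$, and
2. $(a,j)$ is $B_g$-fresh.

**Few triples are discarded.** Fix $v\in S$, and let $\mathcal Z$ be the set of $I\in\mathcal H$ for which condition 1 fails. We claim that $|\mathcal Z|<2\sqrt k$.

Otherwise $\binom{|\mathcal Z|}2>k$, so two different pairs from $\mathcal Z$ have the same sum. Such pairs are disjoint, so $\mathcal Z$ has four distinct members with sum $\emptyset$. Name them
$$I,\quad I+J,\quad I+J',\quad I+J+J',$$
choosing $I$ so that $v[I]$ is latest among the four corresponding corners, with ties broken arbitrarily.

Write $\rho_Iv=(g,a)$. By Lemma 3, $ga_J=v[I+J]\preceq g$, so $a_J\in B_g$. Likewise $a_{J'},a_{J+J'}\in B_g$. Thus $a\in Q(B_g)$, contradicting $I\in\mathcal Z$. This proves the claim.

For each $I$, condition 2 fails for at most $\gamma d$ values of $j$. So at most $2\sqrt k\,d+\gamma kd\le2\gamma\Delta$ triples are discarded at $v$.

**Kept triples can be decoded.** Let $(v,I,j)$ be kept. Write $\rho_Iv=(g,a)$ and $c=\sigma_j(a)$, so that the endpoint is $w=\pi_{I,j}(v)=\rho_I(g,c)$. We recover the triple from $w$ and the ordered set $U$.

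By Lemma 3, $w[I]=g$ and $w[I+J]=gc_J$. Freshness gives $c\notin F(B_g)$. So for every $J\in\mathcal H^*$, the corner $w[I+J]$ is either outside $U$ or strictly later than $g$. We can therefore decode in three steps.

* Among the indices in $\mathcal H$ at which $w$ has a corner in $U$, the index $I$ is the unique one with the earliest corner. This determines $I$, and then $(g,c)=\rho_Iw$.
* By conditions 1 and 2, $j$ is the least index with $c\in\sigma_j(Q(B_g))$.
* Finally, $v=\rho_I(g,\sigma_j^{-1}(c))$.

This proves decodability. Lemma 1 now gives a simple $(d_1,d_2)$-biregular two-sided $(m,1-\varepsilon)$ expander on $n=(d_1+d_2)D|\Gamma|$ vertices. Here $m=\eta n$, where
$$\eta=\frac1{kD^2(d_1+d_2)}$$
does not depend on $q$.

**Strong explicitness.** The set $A$, its left factors and the permutations $\sigma_j$ do not depend on $q$. They are found once, by finite search. The prime $q$ is recovered from $n$ using $|\Gamma|=q(q^2-1)/2$. Schoof's algorithm gives square roots of $-1,p_1,\dots,p_k$ mod $q$, and hence a matrix of determinant $1$ representing each $\varphi(a_I)$.

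Each element of $\Gamma$ has a unique representative $\left(\begin{smallmatrix}x&y\\z&u\end{smallmatrix}\right)$ of determinant $1$ whose first nonzero entry lies in $\{1,\dots,(q-1)/2\}$. Its free parameters are $(x,y,z)$ if $x\neq0$, and $(y,u)$ if $x=0$. This numbers $\Gamma$, and the numbering is computable in both directions in time $\mathrm{polylog}(q)$. A neighbor query then takes two matrix multiplications mod $q$ and a constant number of table lookups. $\blacksquare$

## 6. Remark: statement (A) without eigenvalues

Chen's proof of (A) uses only girth. If (A) alone is wanted, Lemma 1 shortens that route too.

Take $d_1,d_2$ large with bounded ratio. Choose a prime $p\equiv1\pmod4$ with $\max(d_1,d_2)\le p+1\le2\max(d_1,d_2)$. Let $q\equiv1\pmod4$ be a large prime modulo which $p$ is not a square. The LPS Cayley graph on $\mathrm{PGL}_2(\mathbb F_q)$ is then bipartite, with girth at least $4\log_pq-\log_p4$ [LPS]. Identifying its two sides by one generator turns the generators into $p+1$ permutations of $\mathrm{PSL}_2(\mathbb F_q)$.

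Put $\ell=\lfloor\varepsilon\min(d_1,d_2)/2\rfloor$ and $h=\lfloor\log_pq\rfloor-1$, so that the girth exceeds $4h$. Let $S$ be a nonempty set on one side with $|S|<\ell^h$. Some vertex of $S$ shares at most $\ell$ of its neighbors with the rest of $S$. Otherwise, at least $\ell^h$ non-backtracking walks of length $2h$ would lead from one vertex of $S$ into $S$, and by the girth bound their endpoints would be distinct.

Discard the edges from that vertex to its shared neighbors, remove the vertex from $S$, and repeat. This shows $(\ell^h-1,\ell)$-decodability in both directions. For large degrees $\ell\ge p^{1-\varepsilon}$, so
$$\ell^h\ge(q/p^2)^{1-\varepsilon}=\Omega\big(n^{(1-\varepsilon)/3}\big)\qquad\text{as }q\to\infty.$$
Lemma 1 now gives (A), with strong explicitness as above.
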